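\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,fullpage,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Lattice Widom--Rowlinson models in heavy-tailed and in strong random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lattice Widom--Rowlinson model in a Gaussian random field of strength $\eps$ is known to have several Gibbs measures if $d\ge3$ and the chemical potential satisfies $\lambda\ge C\max\{1,\eps\}$. We extend this to every symmetric i.i.d.\ field, with no moment assumption. We then show that, as $d\to\infty$, the phase boundary for Gaussian fields lies at $\lambda=-(1+o(1))\Phi_d(\eps)$, uniformly in $\eps\ge0$, where $\Phi_d$ is the free energy of the random energy model. In particular, in high dimensions a strong field creates a phase transition instead of destroying it. Both results follow from a finite-size criterion whose proof uses the four functions theorem in place of contours.

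\medskip
\noindent\textbf{AMS-MSC 2020}: 60K37, 82B44
\end{abstract}

\section{Introduction}
In the \emph{random-field Ising model}, disorder works against order. As predicted by Imry and Ma~\cite{IM}, any amount of it removes the phase transition for $d\le2$~\cite{AW}. For $d\ge3$ the transition survives a weak field~\cite{BK,DZ,DLX} and is lost in a strong one~\cite{Be}.

The \emph{Widom--Rowlinson model} (WRM) on $\Z^d$ is a lattice gas of two particle types that may not be neighbors~\cite{LG}. Jahnel, Kamecke and K\"ulske~\cite{JKK} recently studied it in a symmetric i.i.d.\ random field (RFWRM). For $d\le2$ they prove uniqueness of the Gibbs measure. For $d\ge3$ and a Gaussian field of strength $\eps$, they prove non-uniqueness when the chemical potential satisfies $\lambda\ge C\max\{1,\eps\}$, and they suggest that other fields could be treated. To our knowledge this is the best result on non-uniqueness in the RFWRM. Related work concerns general models with weak Gaussian or bounded disorder~\cite{CZLZ} and the disordered hard-core model on $\Z^2$~\cite{ACHP}.

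Much more is known without disorder. The results of Peled and Spinka~\cite{PS} cover the WRM in high dimensions. For the hard-core model, non-uniqueness at small activity goes back to Galvin and Kahn~\cite{GK}. It was recently proved above $C\log d/d$ by Hadas and Peled~\cite{HP}, and above $(\mathrm e/2+o(1))/d$ by Keevash~\cite{Ke}.

We improve the non-uniqueness theorem of~\cite{JKK} in two ways.
\begin{itemize}
\item For all $d\ge3$ we prove non-uniqueness at large $\lambda$ for \emph{every} symmetric field. The threshold depends on the field only through one quantile, see Theorem~\ref{thm:all}.
\item For large $d$ we locate the phase boundary for Gaussian fields of \emph{every} strength, see Theorem~\ref{thm:high} and Corollary~\ref{cor:gauss}. For strong fields, the condition $\lambda\ge C\eps$ becomes $\lambda\ge-(1-o(1))\eps\sqrt{2\log d}$, and this is asymptotically sharp.
\end{itemize}

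The joint flip of spins and fields used in~\cite{DZ,JKK} is hard to apply at low density. There the WRM is close to two independent hard-core models. Besides the two pure phases it therefore has two staggered ones, of almost the same free energy, and no symmetry maps these to the pure ones. We instead prove a finite-size criterion that only asks for a free-energy estimate with a small error of volume order. It is proved by induction over scales. At each scale, rare interfaces are made frequent by taking maxima and minima of translated configurations.

The idea of spreading a rare event over a torus comes from chessboard estimates~\cite{FILS}, with the Ahlswede--Daykin inequality~\cite{AD} replacing reflection positivity. The iteration resembles the polarization of erasure channels~\cite{Ar}. As in~\cite{FFS}, dimension three is needed to balance the entropy of coarse patterns against the fluctuations of the field. In high dimensions we verify the criterion with graph containers in the style of Kleitman--Winston~\cite{KW} and Sapozhenko~\cite{Sa}.

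Section~\ref{sec:main} contains the model and the results. Section~\ref{sec:torus} collects properties of the WRM on a torus, and Section~\ref{sec:crit} proves the criterion. Sections~\ref{sec:non} and~\ref{sec:uni} treat non-uniqueness and uniqueness. Two auxiliary lemmas are proved in the Appendix.

\section{Setting and main results}\label{sec:main}
A configuration $\omega\in\{-1,0,1\}^{\Z^d}$ is \emph{admissible} if $\omega_x\omega_y\ne-1$ for all neighbors $x\sim y$. Fix $\lambda\in\R$ and $\zeta\in\R^{\Z^d}$. For finite $\Lambda$ and a boundary condition $\xi$, the measure $\mu^\zeta_{\Lambda,\xi}$ gives to a configuration $\omega$ that equals $\xi$ outside $\Lambda$ a probability proportional to
\[
\exp\Big(\sum_{x\in\Lambda}(\lambda\omega_x^2+\zeta_x\omega_x)\Big)\,\mathbf 1\{\omega_x\omega_y\ne-1\text{ for all }x\in\Lambda,\ y\sim x\}.
\]
Let $\cG(\zeta,\lambda)$ be the set of solutions of the corresponding DLR equations. Throughout, $\eta=(\eta_x)$ is an i.i.d.\ real field, and $\eta_o$ has the same law as $-\eta_o$. By~\cite[Proposition~3.2]{JKK}, $\cG(\zeta,\lambda)$ has a largest and a smallest element, both measurable in $\zeta$. Hence $\{|\cG(\eta,\lambda)|=1\}$ is a translation-invariant event and has probability $0$ or $1$.

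\begin{theorem}[Non-uniqueness for arbitrary symmetric fields]\label{thm:all}
For every $d\ge3$ there is $C=C(d)$, polynomial in $d$, with the following property. If
\[
\lambda\ge C\qquad\text{and}\qquad\P(|\eta_o|>\lambda/C)\le1/C,
\]
then $|\cG(\eta,\lambda)|>1$ almost surely.
\end{theorem}

Every symmetric law satisfies the hypothesis for all large $\lambda$. For a law with variance $\sigma^2$, Chebyshev's inequality shows that $\lambda\ge C^{3/2}\max\{1,\sigma\}$ suffices. The Gaussian case is~\cite[Theorem~2.1]{JKK}.

In high dimensions the relevant parameter is
\[
\rho=\E\bigg[\frac{\mathrm e^{\lambda+\eta_o}}{1+\mathrm e^{\lambda+\eta_o}}\bigg],
\]
the density of a gas that contains only one particle type.

\begin{theorem}[Threshold in high dimensions]\label{thm:high}
There is a universal constant $K$ such that the following holds for all $d\ge3$ and $\lambda\in\R$.
\begin{enumerate}
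\item[(i)] If $\rho<1/(4d)$, then $|\cG(\eta,\lambda)|=1$ almost surely.
\item[(ii)] Assume that $\eta_o$ has a log-concave density, or takes only the values $\pm\eps$ for some $\eps\ge0$. If $\rho\ge K\log^2d/d$, then $|\cG(\eta,\lambda)|>1$ almost surely.
\end{enumerate}
\end{theorem}

For Gaussian fields, the threshold is given by the free energy of Derrida's random energy model~\cite{De} with $d$ states,
\[
\Phi_d(\eps)=\begin{cases}\log d+\eps^2/2,&0\le\eps\le\sqrt{2\log d},\\ \eps\sqrt{2\log d},&\eps\ge\sqrt{2\log d}.\end{cases}
\]

\begin{cor}[Gaussian phase boundary]\label{cor:gauss}
Let $\eta$ be standard Gaussian. There is $d_0$ such that for all $d\ge d_0$ and all $\eps\ge0$, almost surely,
\begin{align*}
|\cG(\eps\eta,\lambda)|>1&\quad\text{if}\quad\lambda\ge-\Big(1-\frac{3\log\log d}{\log d}\Big)\Phi_d(\eps),\\
|\cG(\eps\eta,\lambda)|=1&\quad\text{if}\quad\lambda\le-\Big(1+\frac2{\log d}\Big)\Phi_d(\eps).
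\end{align*}
\end{cor}

Thus, for $d\ge d_0$ and $\lambda\ge0$, no strength of the field destroys the phase transition. For $\lambda\le-\log d-2$ the Gibbs measure is unique without a field, and non-unique in every sufficiently strong one.

We expect that the factor $\log^2d$ in Theorem~\ref{thm:high} can be removed, but we do not prove this. We also do not decide whether, in a low dimension such as $d=3$, the Gaussian threshold really grows with $\eps$.

\section{WRMs on the torus}\label{sec:torus}
Let $d\ge3$ and $\T=(\Z/L\Z)^d$ with $L$ even, and put $N=L^d$. The set $\Omega=\{-1,0,1\}^\T$ is a distributive lattice under the coordinatewise maximum $\vee$ and minimum $\wedge$. We equip it with the $\ell^1$-distance. Given activities $z=(z_x^+,z_x^-)_{x\in\T}$ in $[0,\infty)$, let $\mu^z$ be the probability measure on admissible configurations with weights
\[
W(\omega)=\prod_{x\colon\omega_x=1}z_x^+\prod_{x\colon\omega_x=-1}z_x^-.
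\]
We write $\mu$ for the random measure with $z_x^\pm=\mathrm e^{\lambda\pm\eta_x}$. Fix $M\ge1$ such that
\begin{equation}\label{eq:M}
\P(\lambda+|\eta_o|>M)\le1/(12d^2),
\end{equation}
and call a site \emph{heavy} if $\max\{z_x^+,z_x^-\}>\mathrm e^M$. We call a length $\ell$ \emph{large} if $\ell\ge d^{c_0}$, where $c_0$ is a sufficiently large universal constant.

The first lemma shows that a large field has a bounded effect. It is the reason why no moments are needed. We write $\partial Y$ for the outer vertex boundary of $Y$.

\begin{lemma}[Finite energy]\label{lem:fe}
Let $f\colon\Omega\to\R$ be $M$-Lipschitz. If $z$ and $z'$ agree outside $Y\subset\T$ and no site of $\partial Y$ is heavy, then
$|\log\mu^z(\mathrm e^f)-\log\mu^{z'}(\mathrm e^f)|\le14dM|Y|$.
\end{lemma}
\begin{proof}
Put $\bar Y=Y\cup\partial Y$, and let $\nu$ be the measure obtained by setting all activities in $\bar Y$ to zero. Let $Z_Y$ be the partition function of $Y$ with empty boundary. Given the spins outside $\bar Y$, the partition function of $\bar Y$ lies between $Z_Y$ and $(3\mathrm e^M)^{|\partial Y|}Z_Y$. So the marginals of $\mu^z$ and $\nu$ outside $\bar Y$ differ by at most a factor $(3\mathrm e^M)^{|\partial Y|}$. Emptying $\bar Y$ changes $f$ by at most $M|\bar Y|$. Hence
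\[
|\log\mu^z(\mathrm e^f)-\log\nu(\mathrm e^f)|\le M|\bar Y|+(M+\log3)|\partial Y|\le7dM|Y|.
\]
The same holds for $z'$, with the same $\nu$.
\end{proof}

For a non-empty deterministic set $\cA\subset\Omega$, define its \emph{cost} $I(\cA)$ by
\[
G_\cA=\log\mu\big(\mathrm e^{-M\dist(\cdot,\cA)}\big),\qquad I(\cA)=-\frac{\E[G_\cA]}{MN},
\]
and put $I(\emptyset)=\infty$. The cost is non-negative, decreasing in $\cA$, and translation invariant. The next three lemmas contain everything else that we need to know about it. Write $\cA\vee\cB=\{\alpha\vee\alpha'\colon\alpha\in\cA,\alpha'\in\cB\}$, and similarly $\cA\wedge\cB$.

\begin{lemma}[Sorting]\label{lem:sort}
For all $\cA,\cB\subset\Omega$ we have $I(\cA\vee\cB)+I(\cA\wedge\cB)\le I(\cA)+I(\cB)$.
\end{lemma}
\begin{proof}
The four functions theorem~\cite{AD} states that non-negative functions on a finite distributive lattice with $f_1(\omega)f_2(\omega')\le f_3(\omega\vee\omega')f_4(\omega\wedge\omega')$ for all $\omega,\omega'$ satisfy $\sum f_1\sum f_2\le\sum f_3\sum f_4$. Admissibility means $|\omega_x-\omega_y|\le1$ for $x\sim y$, so it is preserved by $\vee$ and $\wedge$. The product of the two weights is preserved as well. Moreover, at each site,
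\[
|\omega\vee\omega'-\alpha\vee\alpha'|+|\omega\wedge\omega'-\alpha\wedge\alpha'|\le|\omega-\alpha|+|\omega'-\alpha'|.
\]
Applying the theorem to the functions $\mu(\omega)\mathrm e^{-M\dist(\omega,\cdot)}$ gives $G_\cA+G_\cB\le G_{\cA\vee\cB}+G_{\cA\wedge\cB}$.
\end{proof}

\begin{lemma}[Union bound]\label{lem:union}
\begin{enumerate}
\item[(i)] Let $\ell\le L$ be large and $\cA\subset\cA_1\cup\dots\cup\cA_n$ with $n\le3^{N/\ell^d}$. Then $\min_iI(\cA_i)\le I(\cA)+\ell^{-1.49}$.
\item[(ii)] If $\cA=\cA(L)$ satisfies $\liminf_LI(\cA)>0$, then $\E[\mu(\cA)]\to0$ as $L\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that all sets are non-empty. Write $G_i=G_{\cA_i}$ and let $T\ge1$ be an integer. Call a site \emph{crowded} if it lies in a connected set of more than $T$ heavy sites. At most $(2d)^{2T}$ connected sets of size $T+1$ contain a given site, so by~\eqref{eq:M} a site is crowded with probability at most $3^{-T}$. Let $\tilde G_i$ be the value of $G_i$ after the activities of all crowded sites are set to zero. By Lemma~\ref{lem:fe}, $|G_i-\tilde G_i|$ is at most $14dM$ times the number of crowded sites.

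Suppose that a single $\eta_x$ is changed. Let $Y$ consist of $x$ and of those heavy clusters of $\T\setminus\{x\}$ that touch $x$ and have at most $T$ sites. The truncated activities change only in $Y$, and no site of $\partial Y$ is heavy after truncation. So $\tilde G_i$ changes by at most $c=42d^2MT$. The bounded differences inequality gives $\E[\exp(t(\tilde G_i-\E\tilde G_i))]\le\exp(t^2c^2N/8)$ for all $t\in\R$, see the proof of~\cite[Theorem~6.2]{BLM}. The usual maximal inequality then yields
\[
\E\Big[\max_{i\le n}|G_i-\E G_i|\Big]\le28dMN3^{-T}+42d^2MT\sqrt{N\log(2n)/2}.
\]
For Item~(i), use $G_\cA\le\log n+\max_iG_i$ and take $T=\lceil2\log\ell\rceil$. Since $d\ge3$, the total error divided by $MN$ is $O(d^2\ell^{-3/2}\log\ell)$. For Item~(ii), take $n=1$ and $T=\lceil\log N\rceil$, and use $\mu(\cA)\le\exp(G_\cA)$.
\end{proof}

\begin{lemma}[Locality]\label{lem:loc}
Cut $\T$ into boxes of side $R$, and let $E$ be a non-empty set of configurations in one box. For a family $\cW$ of boxes, let $E_\cW$ be the event that $E$ occurs in each of them. If $\cW$ contains a fraction $y$ of all boxes, then
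\[
I(E_\cW)\ge y\big(I(E_{\mathrm{all}})-112d^2/R\big).
\]
\end{lemma}
\begin{proof}
Let $Y$ be the union of the inner boundaries of the boxes in $\cW$, so that $|Y|\le2dyN/R$. Add to $Y$ all sites reached from it by a path of heavy sites. By~\eqref{eq:M} and path counting, the enlarged set has expected size at most $2|Y|$, and its outer boundary has no heavy site. By Lemma~\ref{lem:fe}, setting the activities in $Y$ to zero changes $I(E_\cW)$ by at most $56d^2y/R$. After this change the boxes of $\cW$ are independent, and $\dist(\cdot,E_\cW)$ is a sum over them. The cost is then $yc_E$, where $c_E$ does not depend on $\cW$. Apply this to $\cW$ and to the family of all boxes.
\end{proof}

We also need a geometric inequality. Let $\phi$ be a $\{-1,0,1\}$-valued function on a $d$-dimensional discrete torus. A pair of neighbors $u,v$ is \emph{rough} if $\phi_u\phi_v\ne1$, and $\beta(\phi)$ denotes the fraction of rough pairs. For a set $D$, let $h_D^+,h_D^-,h_D^0$ be the fractions of its points where $\phi$ equals $1,-1,0$. Its \emph{impurity} is $\iota_D=1-\max\{h_D^+,h_D^-\}$. Cut the torus into at least $3^d$ boxes of side $r\ge2$ and fix a coordinate direction. A \emph{domino} is the union of a box with the next box in that direction.

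\begin{lemma}[Poincar\'e inequality]\label{lem:poin}
The average impurity of the dominoes, and hence of the boxes, is at most $2dr\beta(\phi)$.
\end{lemma}
\begin{proof}
For independent uniform points $u,v$ of a domino $D$, we have $\P(\phi_u\phi_v=1)=(h_D^+)^2+(h_D^-)^2\le1-\iota_D$. Join $u$ to $v$ by changing one coordinate at a time. This uses one uniformly distributed line of $D$ in each direction. If none of these lines contains a rough pair, then $\phi_u\phi_v=1$. There are at least $r^{d-1}$ lines in each direction, so $\iota_D$ is at most $r^{1-d}$ times the number of rough pairs in $D$. Each pair lies in at most two dominoes, and averaging gives the bound. Finally, $\iota_D$ is at least the mean impurity of its two boxes.
\end{proof}

\section{A finite-size criterion}\label{sec:crit}
Let $\ell$ be even and cut $\T$ into \emph{cells} of side $\ell$. Put $\kappa=d^{-3}$ and $k=\kappa\ell^d$. In a given cell, let $n^+$ be the number of even sites with spin $1$, and $n^-$ the number of odd sites with spin $-1$. A pair of neighboring cells is \emph{firm} if both satisfy $n^+>3k$ and $n^-\le k/2$, or both satisfy $n^->3k$ and $n^+\le k/2$. Let $\beta^\circ(\omega)$ be the fraction of pairs that are not firm.

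\begin{theorem}[Finite-size criterion]\label{thm:crit}
Let $d\ge3$, let $\ell$ be large and even, and let $M\ge1$ satisfy~\eqref{eq:M}. If
\begin{equation}\label{eq:crit}
\limsup_{L\to\infty,\ \ell\mid L}\ \frac1{MN}\,\E\log\mu\big(\exp(\ell^{-1.1}MN\beta^\circ)\big)<\ell^{-1.3},
\end{equation}
then $|\cG(\eta,\lambda)|>1$ almost surely.
\end{theorem}

The proof propagates one inequality through a sequence of scales. A \emph{labelling} at scale $\ell$ is a map $\pi$ from configurations in a cell to $\{-1,0,1\}$ such that, whenever $\pi(\omega)\pi(\omega')\ne0$,
\begin{equation}\label{eq:lab}
\pi(\omega\vee\omega')\in\{0,\pi(\omega)\vee\pi(\omega')\}\quad\text{and}\quad\pi(\omega\wedge\omega')\in\{0,\pi(\omega)\wedge\pi(\omega')\}.
\end{equation}
Applying $\pi$ in every cell turns $\omega\in\Omega$ into a \emph{pattern} $\chi$ on the torus of cells. We write $I(\chi)$ for the cost of the set of all configurations with pattern $\chi$. Put $p=1.05$, and call the labelling \emph{stiff} on $\T$ if
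\begin{equation}\label{eq:stiff}
\beta(\chi)^p\le\ell^{1.1}\big(I(\chi)+\ell^{-1.3}\big)\qquad\text{for all patterns }\chi.
\end{equation}
There are at most $3^{N/\ell^d}$ patterns. So for large $\ell$, stiffness and Lemma~\ref{lem:union} give
\begin{equation}\label{eq:dense}
I(\{\omega\colon\beta(\chi(\omega))\ge u\})\ge\ell^{-1.1}u^p-2\ell^{-1.3},\qquad u\ge0.
\end{equation}

Let $r=\lceil\ell^{1/8}\rceil$ and $R=\ell r$. The \emph{renormalized labelling} gives a box of side $R$ the label $\pm1$ if at least $3/4$ of its cells have that label, and the label $0$ otherwise. It again satisfies~\eqref{eq:lab}. Indeed, if a box has non-zero labels in $\omega$ and $\omega'$, then at least half of its cells carry these labels in both configurations. By~\eqref{eq:lab}, none of these cells gets the wrong sign in $\omega\vee\omega'$ or $\omega\wedge\omega'$.

\begin{prop}[Renormalization]\label{prop:ren}
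Let $\ell$ be large and let $L\ge3R$ be a multiple of $R$. If a labelling at scale $\ell$ is stiff on $\T$, then so is the renormalized labelling at scale $R$.
\end{prop}

We first show how this implies the criterion.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Give a cell the label $1$ if $n^+>2k$ and $n^-\le k$, the label $-1$ if $n^->2k$ and $n^+\le k$, and the label $0$ otherwise. The count $n^+(\omega\vee\omega')$ lies between the maximum and the sum of $n^+(\omega)$ and $n^+(\omega')$, and the same holds for $n^-$ and $\wedge$. This gives~\eqref{eq:lab}.

A firm pair becomes rough only if more than $k/2$ spins are changed in one of its cells. So if $\omega$ has distance $t$ from the configurations with pattern $\chi$, then $\beta(\chi)\le\beta^\circ(\omega)+4t/(\kappa N)$. Since $\ell^{-1.1}\le\kappa/4$, we get
\[
-Mt\le\ell^{-1.1}MN(\beta^\circ(\omega)-\beta(\chi)).
\]
By~\eqref{eq:crit}, it follows that $I(\chi)\ge\ell^{-1.1}\beta(\chi)-\ell^{-1.3}$ for all $\chi$ once $L$ is large. So this labelling is stiff.

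Renormalize it repeatedly, to obtain scales $\ell=\ell_0<\ell_1<\cdots$ and patterns $\chi^0,\chi^1,\dots$, which we view as functions on $\T$. Fix $j$ and let $L\to\infty$ along multiples of $\ell_j$. By Proposition~\ref{prop:ren}, \eqref{eq:dense} and Lemma~\ref{lem:union}(ii), with $\E\mu$-probability tending to one we have $\beta(\chi^i)<\ell_i^{-0.18}$ for all $i<j$. In a box with impurity $\iota$, the fraction of sites with $\chi^i\chi^{i+1}\ne1$ is at most $4\iota$. By Lemma~\ref{lem:poin}, the fraction of sites of $\T$ with $\chi^0\chi^j\ne1$ is therefore at most
\[
\sum_{i\ge0}16d\,\ell_i^{0.125-0.18}\le1/4.
\]
Let $\bar\chi_j$ be the average of $\chi^0$ over one cell of side $\ell_j$. By translation invariance we obtain
\begin{equation}\label{eq:lro}
\liminf_{L\to\infty}\E[\mu(\bar\chi_j^{\,2})]\ge1/4\qquad\text{for every }j.
\end{equation}

Now suppose that the Gibbs measure is almost surely unique. Let $f$ be the label of the cell $\{0,\dots,\ell-1\}^d$. The reflection $x_1\mapsto\ell-1-x_1$ exchanges even and odd sites. Combined with a global sign change, it preserves $\E\mu$ and maps $f$ to $-f$. Hence $\E[\mu(f)]=0$.

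Let $\Lambda_n=\{-n,\dots,n\}^d$ and $F_n=\mu^\eta_{\Lambda_n,+}(f)$. Every limit of finite-volume measures is a Gibbs measure, so uniqueness and bounded convergence give
\[
\delta_n:=\E\Big[\sup_\xi|\mu^\eta_{\Lambda_n,\xi}(f)-F_n|\Big]\to0.
\]
The Markov property of $\mu$ gives $|\E F_n|\le\delta_n$. Let $f'$ be the label of a second cell, so far away that the two translates of $\Lambda_n$ are disjoint and not adjacent. The two copies of $F_n$ are independent, so the Markov property also gives $\E[\mu(ff')]\le(\E F_n)^2+2\delta_n\le3\delta_n$. Thus $\E[\mu(\bar\chi_j^{\,2})]\le3\delta_n+o(1)$ as $j\to\infty$, uniformly in $L$. This contradicts~\eqref{eq:lro}, and the zero-one law finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ren}]
It suffices to show that the claim eventually holds along any sequence of instances with $\log\ell/\log d\to\infty$. The symbol $o(\cdot)$ refers to such a sequence. In particular, fixed powers of $d$ are $\ell^{o(1)}$. Fix a direction, consider the dominoes of cells formed by the boxes of side $R$, and write $\langle\cdot\rangle$ for the average over them. Put
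\[
\delta=\ell^{-0.01},\qquad\gamma=\ell^{-1.48},\qquad A_0=\ell^{1.1}r^{1.07}.
\]

\emph{Step 1: Cells with label $0$ do not accumulate.} Let $y(\chi)$ be the fraction of dominoes with $h_D^0(\chi)>\delta$. We claim that
\begin{equation}\label{eq:y}
y(\chi)\le R\,I(\chi).
\end{equation}
Let $E$ be the event that more than a fraction $\delta$ of the cells of a box have label $0$. If $E$ is empty, there is nothing to prove. On $E_{\mathrm{all}}$ we have $\beta\ge\delta$. Since $R\ge\ell^{1.125}$, inequality~\eqref{eq:dense} gives
\[
I(E_{\mathrm{all}})\ge\ell^{-1.1105}-2\ell^{-1.3}\ge(112d^2+2)/R.
\]
By Lemma~\ref{lem:loc}, the fraction of boxes in which $E$ occurs under $\chi$ is at most $RI(\chi)/2$. Every domino counted by $y$ contains such a box, which proves~\eqref{eq:y}.

\emph{Step 2: An extremal pattern.} We measure how many dominoes contain both signs by
\[
S(\chi)=\langle g_D(\chi)\rangle,\qquad g_D=g\big(\min\{h_D^+,h_D^-\}\big),\qquad g(u)=\min\{1,16u\}^{400}.
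\]
The main claim is that
\begin{equation}\label{eq:S}
A:=\max_\chi\frac{S(\chi)^p}{I(\chi)+\gamma}\le A_0.
\end{equation}
Suppose that this fails along a subsequence. Call a sequence of patterns $\chi$ \emph{extremal} if $S(\chi)^p=(1-o(1))A(I(\chi)+\gamma)$. Take such a $\chi$ and abbreviate $S=S(\chi)$ and $I=I(\chi)$. Since $S\ge S^p$ and $A_0\ge\ell^{0.1}R$, we have
\begin{equation}\label{eq:small}
R(I+\gamma)=o(S)\qquad\text{and}\qquad\ell^{-2}=o(S).
\end{equation}
By Lemma~\ref{lem:poin} and~\eqref{eq:stiff},
\[
(S/16)^p\le\langle\iota_D\rangle^p\le(2dr)^p\ell^{1.1}(I+\ell^{-1.3}).
\]
If $I>\ell^{-1.3}$, this would give $S^p=o(A_0I)$, contradicting extremality. So $I\le\ell^{-1.3}$, and the same display gives $\langle\iota_D\rangle\le8d\ell^{-0.065}=o(\delta)$. Call a domino \emph{plus} if $h_D^+\ge1-\delta$ and \emph{minus} if $h_D^-\ge1-\delta$. Let $\alpha_\pm(\chi)$ be their fractions. By Markov's inequality,
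\begin{equation}\label{eq:alpha}
\alpha_+(\chi)+\alpha_-(\chi)=1-o(1).
\end{equation}

\emph{Step 3: Sorting two translates.} Let $\chi^t$ be the translate of $\chi$ by a uniformly random vector $t$ whose coordinates are multiples of $R$. Apply Lemma~\ref{lem:sort} to the configurations with patterns $\chi$ and $\chi^t$. Then apply Lemma~\ref{lem:union}(i) to the two resulting sets, split according to their patterns. For every $t$ we obtain patterns $\chi_\wedge$ and $\chi_\vee$ with
\begin{equation}\label{eq:children}
I(\chi_\wedge)+I(\chi_\vee)\le2I+2\ell^{-1.49}=2I+o(\gamma).
\end{equation}
By~\eqref{eq:lab}, in each cell where $\chi$ and $\chi^t$ are both non-zero, $\chi_\wedge$ equals $0$ or their minimum, and $\chi_\vee$ equals $0$ or their maximum. Define
\[
X_+=\big\langle g_D(\chi)\mathbf1\{D\text{ is plus for }\chi^t\}+g_D(\chi^t)\mathbf1\{D\text{ is plus for }\chi\}\big\rangle,
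\]
and define $X_-$ in the same way with minus dominoes. Then $X_++X_-\le2S$, and the mean of $X_\pm$ over $t$ is $2\alpha_\pm(\chi)S$.

Suppose that $D$ is plus for $\chi^t$ and that $h^0_D(\chi_\wedge)\le\delta$. Then $h^\pm_D(\chi_\wedge)\ge h^\pm_D(\chi)-2\delta$. Distinguishing whether $\min\{h_D^+(\chi),h_D^-(\chi)\}$ exceeds $\sqrt\delta$ or not, we find
\[
g_D(\chi_\wedge)\ge(1-2\sqrt\delta)^{400}g_D(\chi)-(16\sqrt\delta)^{400}=(1-o(1))g_D(\chi)-O(\ell^{-2}).
\]
The same holds with $\chi$ and $\chi^t$ exchanged. A domino that is plus for both contributes only $O(\ell^{-2})$ to $X_+$. The dominoes with $h_D^0(\chi_\wedge)>\delta$ have fraction $o(S)$, by~\eqref{eq:y}, \eqref{eq:children} and~\eqref{eq:small}. Arguing symmetrically for $\chi_\vee$, we obtain, uniformly in $t$,
\[
S(\chi_\wedge)\ge X_+-o(S)\qquad\text{and}\qquad S(\chi_\vee)\ge X_--o(S).
\]
Together with the definition of $A$ and~\eqref{eq:children}, this gives
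\begin{equation}\label{eq:chain}
X_+^p+X_-^p-o(S^p)\le S(\chi_\wedge)^p+S(\chi_\vee)^p\le A\big(I(\chi_\wedge)+I(\chi_\vee)+2\gamma\big)\le(2+o(1))S^p.
\end{equation}
By~\eqref{eq:alpha}, we have $X_++X_-=(2-o(1))S$ for all but a fraction $o(1)$ of the vectors $t$. For these $t$, strict convexity of $u\mapsto u^p$ forces $X_\pm=(1+o(1))S$, and all inequalities in~\eqref{eq:chain} are equalities up to $o(S^p)$. This has two consequences.
\begin{enumerate}
\item[(a)] Taking the mean over $t$, every extremal $\chi$ has $\alpha_+(\chi)=1/2+o(1)$.
\item[(b)] For all but a fraction $o(1)$ of the vectors $t$, the pattern $\chi_\wedge$ is again extremal.
\end{enumerate}
A domino that is minus for one of $\chi,\chi^t$, and plus or minus for the other, is not plus for $\chi_\wedge$. By~\eqref{eq:alpha}, $\alpha_+(\chi_\wedge)$ therefore exceeds the fraction of dominoes that are plus for both patterns by at most $o(1)$. That fraction has mean $\alpha_+(\chi)^2=1/4+o(1)$, so it is at most $1/3$ with probability at least $1/4-o(1)$. By~(b), we can choose $t$ such that $\chi_\wedge$ is extremal and $\alpha_+(\chi_\wedge)\le1/3+o(1)$. This contradicts~(a) and proves~\eqref{eq:S}.

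\emph{Step 4: Conclusion.} Let $\chi'$ be a pattern at scale $R$. By Lemma~\ref{lem:union}(i), it is induced by a pattern $\chi$ at scale $\ell$ with $I(\chi)\le I(\chi')+\gamma$. If the two boxes of a domino form a rough pair of $\chi'$, then $\iota_D(\chi)>1/8$. In that case $h_D^0(\chi)>\delta$ or $g_D(\chi)=1$. So the fraction of rough pairs of $\chi'$ in the fixed direction is at most $S(\chi)+y(\chi)$. By~\eqref{eq:y} we have $y^p\le y\le A_0I(\chi)$. Using~\eqref{eq:S} in every direction, we get
\[
\beta(\chi')^p\le2^pA_0\big(I(\chi')+2\gamma\big)\le R^{1.1}\big(I(\chi')+R^{-1.3}\big),
\]
because $2^pr^{1.07}\le r^{1.1}$ and $R^{1.3}\le3\ell^{1.4625}$.
\end{proof}

\section{Non-uniqueness in the RFWRM}\label{sec:non}
It remains to verify~\eqref{eq:crit}. From now on $\ell=2d^{c}$, where $c\ge\max\{c_0,100\}$ is a fixed integer. At high density the vacant sites pay for all interfaces.

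\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $C=\ell^2$ and $M=2\lambda$. Then~\eqref{eq:M} holds. Let $V(\omega)$ be the number of vacant sites. For admissible $\omega$, every rough pair of sites contains a vacancy, so $\beta(\omega)\le2V/N$. If the spins in a domino of two cells have impurity at most $\kappa/4$, then this pair of cells is firm. Lemma~\ref{lem:poin}, applied to $\omega$, gives $N\beta^\circ\le16d^4\ell V$, and hence $\ell^{-1.1}MN\beta^\circ\le\lambda V$.

Let $Y=\{x\colon|\eta_x|>\lambda/C\}$. It contains all heavy sites, and $\E|Y|\le N/C$. Let $\mu'$ be the measure with $\eta$ replaced by $0$ on $Y$. Comparing each configuration with the constant configuration $1$, we get $\mu'(\mathrm e^{\lambda V})\le3^N\mathrm e^{2\lambda N/C}\le\mathrm e^{2MN/C}$. By Lemma~\ref{lem:fe},
\[
\frac1{MN}\E\log\mu(\mathrm e^{\lambda V})\le\frac{2+14d}C<\ell^{-1.3}.
\]
So Theorem~\ref{thm:crit} applies.
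\end{proof}

At low density we use a moment condition in place of log-concavity. Put $w=\log(1+\mathrm e^{\lambda+\eta_o})$ and $m=\E[w]$. We assume that $m<\infty$ and that, for some $s\ge1$,
\begin{equation}\label{eq:mom}
\E[w^j]\le j!\,m\,s^{j-1}\quad\text{for all }j\ge2,\qquad\text{and}\qquad q:=m/s\ge K\log^2d/d.
\end{equation}
The case $j=2$ implies $q\le2$, so taking $K$ large forces $d$ to be large.

\begin{theorem}[Non-uniqueness at low density]\label{thm:mom}
There is a universal $K$ such that, for $d\ge3$, condition~\eqref{eq:mom} implies $|\cG(\eta,\lambda)|>1$ almost surely.
\end{theorem}

\begin{lemma}[Moments]\label{lem:mom}
For the laws in Theorem~\ref{thm:high}(ii), the moment bounds in~\eqref{eq:mom} hold for some $s\ge1$ with $m/s\ge\rho/2$.
\end{lemma}

The lemma is proved in the Appendix. Together, the two statements give Theorem~\ref{thm:high}(ii).

Theorem~\ref{thm:mom} rests on an estimate for the hard-core model with random activities. For $\Gamma\subset\T$, let $e(\Gamma)$ be the number of edges inside $\Gamma$, and put
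\[
b(\Gamma)=\frac{e(\Gamma)+e(\Gamma^{\mathsf c})}{2d}.
\]
Let $\phi_\Gamma$ equal $1$ on the even sites of $\Gamma$ and the odd sites of $\Gamma^{\mathsf c}$, and $-1$ elsewhere. Counting edges shows that
\begin{equation}\label{eq:count}
\beta(\phi_\Gamma)=\frac{2b(\Gamma)}N\qquad\text{and}\qquad|\Gamma|=\frac N2+\frac{e(\Gamma)-e(\Gamma^{\mathsf c})}{2d}.
\end{equation}
For an independent set $J\subset\Lambda\subset\T$, put $b_\Lambda(J)=\min\{b(\Gamma)\colon J\subset\Gamma\subset\Lambda\}$. We write $z^J=\prod_{x\in J}z_x$.

\begin{prop}[Cost of interfaces]\label{prop:hc}
Let $a\ge1$ be an integer, assume~\eqref{eq:mom} with $K\ge K(a)$, and let $(z_x)$ be i.i.d.\ copies of $\mathrm e^{\lambda+\eta_o}$. For all large $L$ and every $\Lambda\subset\T$, with probability at least $1-\exp(-Nd^{-2a-2})$,
\[
\sum_{J\subset\Lambda\text{ independent}}z^J\,\mathrm e^{mb_\Lambda(J)/8}\le\exp\big(mN/2+2mNd^{-a}\big).
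\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
Take $a=2c$ and $M=10ds$. Then $\P(\lambda+|\eta_o|>M)\le2\E[w^2]/M^2$, which gives~\eqref{eq:M}.

For admissible $\omega$, let $J$ consist of the even sites with spin $1$ and the odd sites with spin $-1$. Let $J'$ consist of the other occupied sites. Both are independent sets, and together they determine $\omega$. Its weight is $z^J(z')^{J'}$, where $z_x=\mathrm e^{\lambda+\eta_x}$ on even sites, $z_x=\mathrm e^{\lambda-\eta_x}$ on odd sites, and $z'$ is defined with the opposite signs. Each of the families $z$ and $z'$ is as in Proposition~\ref{prop:hc}. Moreover, $\beta^\circ$ depends only on $J$. Bounding the partition function from below by the configurations without spins $-1$, we get
\begin{equation}\label{eq:split}
\mu\big(\mathrm e^{\ell^{-1.1}MN\beta^\circ}\big)\le\prod_x(1+z_x^+)^{-1}\sum_{J'}(z')^{J'}\sum_Jz^J\mathrm e^{\ell^{-1.1}MN\beta^\circ}.
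\end{equation}

Fix $J$ and call a cell \emph{poor} if $n^+\le3k$ and $n^-\le3k$. Let $\Lambda$ be the union of the cells that are not poor, and let $J\cap\Lambda\subset\Gamma\subset\Lambda$. Counting the edges inside poor cells gives $|\Lambda^{\mathsf c}|\le4b(\Gamma)$, and hence $|J\setminus\Lambda|\le24\kappa b(\Gamma)$. If two neighboring cells are not poor and not firm, their union contains more than $k/2$ even and more than $k/2$ odd sites of $J$. So $\phi_\Gamma$ has impurity larger than $\kappa/4$ on this domino. By Lemma~\ref{lem:poin} and~\eqref{eq:count},
\[
N\beta^\circ\le2|\Lambda^{\mathsf c}|+16d^4\ell\,b(\Gamma)\le17d^4\ell\,b(\Gamma).
\]
Minimizing over $\Gamma$ and using~\eqref{eq:mom}, we obtain
\[
\ell^{-1.1}MN\beta^\circ+ds|J\setminus\Lambda|\le\big(170d^5\ell^{-0.1}+24d^{-2}\big)s\,b_\Lambda(J\cap\Lambda)\le m\,b_\Lambda(J\cap\Lambda)/8.
\]
Now sum over $J\setminus\Lambda$ and write $H=\sum_x\log(1+z_x\mathrm e^{-ds})$. The last sum in~\eqref{eq:split} is then at most
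\[
\mathrm e^H\sum_\Lambda\ \sum_{J\subset\Lambda\text{ independent}}z^J\mathrm e^{mb_\Lambda(J)/8},
\]
where $\Lambda$ runs over the $2^{N/\ell^d}$ unions of cells. By~\eqref{eq:mom} we have $\E[\mathrm e^{w/(2s)}]\le1+q\le3$. The inequality $\log(1+u)\le2s\,u^{1/(2s)}$ thus gives $\E[H]\le6sN\mathrm e^{-d/2}\le MN\mathrm e^{-d/2}$.

Since $\ell^d>d^{2a+2}$, with probability tending to one the bound of Proposition~\ref{prop:hc} holds for $z$ and all these $\Lambda$, and for $z'$ and $\Lambda=\T$. On the complementary event we bound the left side of~\eqref{eq:split} by $\mathrm e^{MN}$. Finally, $N^{-1}\sum_x\log(1+z_x^+)\to m$ in $L^1$, and $m\le M$. Hence the limit superior in~\eqref{eq:crit} is at most $\mathrm e^{-d/2}+\ell^{-d}+4d^{-a}$. This is less than $\ell^{-1.3}$, because $d$ is large.
\end{proof}

To prove Proposition~\ref{prop:hc}, we cover the independent sets by few containers. Call $\Gamma$ \emph{sparse} if each of its sites has at most $d/4$ neighbors in $\Gamma$. Put $b_0=Nd^{-a}$ and $\bar b(\Gamma)=\max\{b(\Gamma),b_0\}$, and write $\ominus$ for the symmetric difference. The following lemma is proved in the Appendix.

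\begin{lemma}[Containers]\label{lem:cont}
There is $B=B(a)\ge1$ such that the following holds for $d\ge B$ and all large $L$.
\begin{enumerate}
\item[(i)] There is a family $\cN$ of subsets of $\T$ with $\log|\cN|\le Nd^{-2a-2}$, such that every $\Gamma\subset\T$ has some $\hat\Gamma\in\cN$ with $|\Gamma\ominus\hat\Gamma|\le B\bar b(\Gamma)$.
\item[(ii)] For every $\Lambda\subset\T$ there is a family $\cC$ of sparse subsets of $\Lambda$, such that every independent $J\subset\Lambda$ lies in a member of $\cC$, and
\[
\log|\{\Gamma\in\cC\colon\bar b(\Gamma)\le u\}|\le Bu\log^2d/d\qquad\text{for all }u\ge b_0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:hc}]
Put $w_x=\log(1+z_x)$. The hard-core partition function of $\Gamma$ is
\[
Z(\Gamma)=\Pi_\Gamma\exp\Big(\sum_{x\in\Gamma}w_x\Big).
\]
Here $\Pi_\Gamma$ is the probability of obtaining an independent set when each $x\in\Gamma$ is selected independently with probability $1-\mathrm e^{-w_x}$. We bound the two factors for $\Gamma\in\cC$, writing $\bar b=\bar b(\Gamma)$.

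Let $n=\lceil4s\rceil\le5s$. The selected set has the law of a union of $n$ i.i.d.\ sets, each containing $x$ with probability $1-\mathrm e^{-w_x/n}$. If the union spans no edge, then none of the $n$ sets does. So $\E[\Pi_\Gamma^{1/n}]$ is at most the probability of selecting no edge when all sites are selected with probability
\[
\theta=\E[1-\mathrm e^{-w/n}]\ge\frac mn-\frac{ms}{n^2}\ge\frac{3m}{4n}\ge\frac4d.
\]
Janson's inequality~\cite[Theorem~2.18]{JLR} bounds this probability by $\exp(-\theta^2e/(1+2\psi\theta))$ in a graph with $e$ edges and degrees at most $\psi$. With $\psi=d/4$ we get $\E[\Pi_\Gamma^{1/n}]\le\exp(-me(\Gamma)/(nd))$. By Markov's inequality,
\begin{equation}\label{eq:e1}
\log\Pi_\Gamma\le-me(\Gamma)/d+m\bar b/4
\end{equation}
fails with probability at most $\exp(-q\bar b/20)$.

By~\eqref{eq:mom} and Bernstein's inequality~\cite[Corollary~2.11]{BLM}, a sum of at most $t$ terms $\pm(w_x-m)$ with distinct $x$ exceeds $u$ with probability at most $\exp(-u^2/(4mst+2su))$. Hence the bounds
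\begin{equation}\label{eq:e2}
\sum_{x\in\hat\Gamma}(w_x-m)\le\frac{mb_0}4\qquad\text{and}\qquad\sum_{x\in\Gamma}(w_x-m)-\sum_{x\in\hat\Gamma}(w_x-m)\le\frac{m\bar b}4
\end{equation}
fail with probability at most $\exp(-qNd^{-2a}/72)$ and $\exp(-q\bar b/(64B+8))$, respectively.

Choose $K$ so large that $d\ge B$ and $B\log^2d/d\le q/(128B+16)$. The function $\bar b$ takes at most $dN+1$ values. By Lemma~\ref{lem:cont} and a union bound over $\cN$ and $\cC$, the bounds~\eqref{eq:e1} and~\eqref{eq:e2} hold for all $\Gamma\in\cC$, except with probability at most
\[
\exp\Big(Nd^{-2a-2}-\frac{qNd^{-2a}}{72}\Big)+2(dN+1)\exp\Big(-\frac{qb_0}{128B+16}\Big)\le\exp(-Nd^{-2a-2}).
\]
By~\eqref{eq:count}, we have $|\Gamma|-e(\Gamma)/d=N/2-b(\Gamma)$. Since $b(\Gamma)\ge\bar b-b_0$, on the good event
\[
\log Z(\Gamma)+\frac{mb(\Gamma)}8\le\frac{mN}2-\frac78mb(\Gamma)+\frac{m\bar b}2+\frac{mb_0}4\le\frac{mN}2-\frac38m\bar b+\frac98mb_0.
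\]
At most $\exp(q\bar b/4)\le\exp(m\bar b/4)$ members of $\cC$ have a given value of $\bar b$. Summing over $\cC$ therefore gives at most $(dN+1)\exp(mN/2+mb_0)$. As $b_\Lambda(J)\le b(\Gamma)$ for $J\subset\Gamma$, the claim follows for large $L$.
\end{proof}

\section{Uniqueness in the RFWRM and the Gaussian phase boundary}\label{sec:uni}
\begin{proof}[Proof of Theorem~\ref{thm:high}(i)]
We use disagreement percolation~\cite{BM}. Let $p_x$ be the largest total variation distance between two conditional laws of $\omega_x$ given its neighbors. Open each site $x$ independently with probability $p_x$. If there is almost surely no infinite open path, then the Gibbs measure is unique.

Every conditional law of $\omega_x$ gives mass at least $(1+z_x^++z_x^-)^{-1}$ to $0$. Hence $p_x\le z_x^+/(1+z_x^+)+z_x^-/(1+z_x^-)$, and $\E[p_x]\le2\rho$. After averaging over $\eta$, the open sites form a Bernoulli percolation with parameter below $1/(2d)$. This has no infinite path, and Fubini's theorem finishes the proof.
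\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
For $u\ge1$ put $\Psi(u)=\min_{0<t\le1}(u/t+t\eps^2/2)$. Then $\Psi(\log d)=\Phi_d(\eps)$, and $\Psi(u)/u$ is non-increasing. Write $z=\mathrm e^{\lambda+\eps\eta_o}$, so that $\rho=\E[z/(1+z)]$.

If $\lambda\le-\Psi(u)$, then for the minimizing $t$ we have $\rho\le\E[z^t]=\exp(t\lambda+t^2\eps^2/2)\le\mathrm e^{-u}$. Taking $u=\log d+2$ and applying Theorem~\ref{thm:high}(i) gives the uniqueness statement.

Now let $\lambda\ge-\Psi(u)$ and $v=\min\{\eps,\sqrt{2u}\}$, so that $\Psi(u)=u-v^2/2+\eps v$. On $\{\eta_o\ge v\}$ we have $z\ge\mathrm e^{v^2/2-u}$, and the right side is at most one. Therefore
\[
\rho\ge\tfrac12\mathrm e^{v^2/2-u}\,\P(\eta_o\ge v)\ge c'\mathrm e^{-u}/\sqrt u
\]
with a universal $c'>0$. For $u=\log d-3\log\log d$ this is at least $c'(\log d)^{5/2}/d$. So Theorem~\ref{thm:high}(ii) applies for large $d$, uniformly in $\eps\ge0$.
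\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:cont}}
For Item~(i), put $j=2a+5$ and assume $d\ge j^j$. An $\ell^1$-ball of radius $j$ then has at least $\binom dj\ge d^{2a+4}$ points. Let $U\subset\T$ contain each site independently with probability $d^{-2a-3}$. For each $x$, let $\tau(x)$ be a uniform point of $U$ in the ball of radius $j$ around $x$, if there is one. It is undefined with probability at most $\mathrm e^{-d}\le d^{-a}$. Given that it is defined, $v=\tau(x)-x$ is uniform in the ball, so $\E|v_i|\le j/d$ for each coordinate $i$.

Given $\Gamma$, define $\hat\Gamma$ by $\phi_{\hat\Gamma}(x)=\phi_\Gamma(\tau(x))$, with value $1$ where $\tau$ is undefined. The function $\phi_\Gamma$ changes sign across $2d\,b(\Gamma)$ edges. The triangle inequality along a path from $x$ to $x+v$ thus gives
\[
\E|\Gamma\ominus\hat\Gamma|\le b_0+2j\,b(\Gamma)\le(2j+1)\bar b(\Gamma).
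\]
Put $B_1=8j+4$. With probability at least $1/2$, we have both $|U|\le4Nd^{-2a-3}$ and $|\Gamma\ominus\hat\Gamma|\le B_1\bar b(\Gamma)$. There are $2^N$ sets $\Gamma$, so we can fix $N+1$ samples of $(U,\tau)$ such that one of them works for each $\Gamma$. For a given sample, $\hat\Gamma$ is determined by $\phi_\Gamma$ on $U$. The resulting family satisfies $|\cN|\le(N+1)2^{4Nd^{-2a-3}}$, which proves Item~(i).

For Item~(ii), let $J\subset\Lambda$ be independent. Among the sparse sets between $J$ and $\Lambda$, of which $J$ is one, let $\Gamma_*$ minimize $b$. Put $Y=\Gamma_*\ominus\hat\Gamma_*$, and let $P$ be the set of sites with at most $d$ neighbors in $\hat\Gamma_*$. A site of $P\setminus\hat\Gamma_*$ has at least $d$ neighbors outside $\hat\Gamma_*$. Changing one site changes $b$ by at most one. So by~\eqref{eq:count},
\[
|P|\le|\hat\Gamma_*|+4b(\hat\Gamma_*)\le N/2+5b(\Gamma_*)+5|Y|.
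\]
A site of $\Gamma_*\setminus P$ has more than $3d/4$ neighbors in $Y$, so there are at most $3|Y|$ such sites. A random subset of $Y$ with density $2\log d/d$ misses the neighborhood of such a site with probability at most $1/d$. Adding one neighbor for each missed site, we find a set $T$ with $|T|\le5|Y|\log d/d$ whose neighborhood covers $\Gamma_*\setminus P$. Let $\Gamma_1$ consist of the sites of $\Lambda$ that lie in $P$ or have a neighbor in $T$. Then
\[
J\subset\Gamma_1\qquad\text{and}\qquad|\Gamma_1|\le N/2+5b(\Gamma_*)+15|Y|\log d.
\]

Next we run the Kleitman--Winston algorithm, starting from $\Gamma_1$ and $F=\emptyset$. As long as the current set is not sparse, take its first site $x$, in a fixed order, that has more than $d/4$ neighbors in it. If $x\in J$, add $x$ to $F$ and delete its neighbors. Otherwise delete $x$. The output $\Gamma$ is sparse, satisfies $J\subset\Gamma\subset\Lambda$, and is determined by $(\hat\Gamma_*,T,F)$. Let $\cC$ be the family of all outputs.

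Suppose that $\bar b(\Gamma)\le u$. By minimality, $\bar b(\Gamma_*)\le u$, and so $|Y|\le B_1u$. Each site of $F$ deletes more than $d/4$ sites, and $|\Gamma|\ge N/2-u$ by~\eqref{eq:count}. Hence
\[
|F|\le4(|\Gamma_1|-|\Gamma|)/d\le u':=84B_1u\log d/d,
\]
and also $|T|\le u'$. Since $N/u'\le d^{a+1}$, the torus has at most $\exp((a+2)u'\log d)$ subsets of size at most $u'$. Finally, $\log|\cN|\le u/d$. Counting the triples $(\hat\Gamma_*,T,F)$ proves Item~(ii). \qed

\subsection{Proof of Lemma~\ref{lem:mom}}
Note that $z/(1+z)\le\min\{1,\log(1+z)\}$ for $z\ge0$. If $\eta_o=\pm\eps$, put $\bar w=\log(1+\mathrm e^{\lambda+\eps})$ and $s=\max\{1,\bar w\}$. Then $w\le s$, which gives the moment bounds. Moreover, $m/s\ge\min\{1,\bar w\}/2\ge\rho/2$.

Now let $\eta_o$ have a log-concave density. We use the classical comparison with the exponential law. Put $X=\lambda+\eta_o+\xi$, where $\xi$ is an independent standard logistic variable, and let $Q(t)=\P(X>t)$. As a convolution of log-concave functions, $Q$ is log-concave~\cite{Pr}. Direct computation gives $Q(0)=\rho$ and $\E[X_+\mid\eta_o]=w$, so that $\int_0^\infty Q=m<\infty$. Put $s=m/\rho\ge1$.

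By log-concavity, $Q(t+u)Q(0)\le Q(t)Q(u)$ for $t,u\ge0$. Hence $\int_t^\infty Q\le sQ(t)$. For $j\ge1$, it follows that
\[
\frac{\E[X_+^{j+1}]}{(j+1)!}=\int_0^\infty\frac{t^{j-1}}{(j-1)!}\int_t^\infty Q(u)\,\mathrm du\,\mathrm dt\le s\,\frac{\E[X_+^j]}{j!}.
\]
By Jensen's inequality and induction, $\E[w^j]\le\E[X_+^j]\le j!\,ms^{j-1}$. \qed

\end{document}
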